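# Top Fourier coefficients on $\mathrm{GL}_n$ from a single prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Liu and Xu on the top Fourier coefficients of automorphic representations of $\mathrm{GL}_n$ induced from Speh representations, and we remove their hypothesis on the exponents. The main observation is that a nonzero automorphic form which transforms, under one congruence subgroup at one prime, by the character of a nilpotent matrix has a nonzero Fourier coefficient for the orbit of that matrix. Its proof uses only weak approximation and abelian Fourier series. Together with an easy converse, it reduces the theorem to linear algebra over a finite field.

## 1. Introduction

### Setting

Let $F$ be a number field with adele ring $\mathbb A$, let $\psi$ be a nontrivial character of $F\backslash\mathbb A$, and let $G=\mathrm{GL}_n$. For $\zeta\in M_n(F)$ put
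$$\psi_\zeta(g)=\psi\big(\operatorname{tr}(\zeta(g-1))\big).$$
For a unipotent group $R$, the quotient $[R]=R(F)\backslash R(\mathbb A)$ has volume $1$.

Let $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ be a partition of $n$. Label the standard basis of $F^n$ as $e_{j,i}$, with $1\le i\le\lambda_j$. We call $e_{j,1},\dots,e_{j,\lambda_j}$ the $j$-th *chain*. Define
$$ue_{j,i}=e_{j,i-1}\quad(e_{j,0}=0),\qquad he_{j,i}=(2i-1-\lambda_j)e_{j,i}.$$
Then $(h,u)$ is a neutral pair of type $\lambda$. Let $\mathfrak g_d\subset M_n$ be the $d$-eigenspace of $\operatorname{ad}h$, and let $N=1+\mathfrak g_{\ge2}$. The *generalized Whittaker–Fourier coefficient* of an automorphic form $\phi$ is
$$\mathcal F_\lambda\phi(g)=\int_{[N]}\phi(xg)\,\psi_u(x)^{-1}dx .$$

Every multiple $cu$ with $c\in F^\times$ is conjugate to $u$ by a rational diagonal matrix, which normalizes $N$. So rescaling $u$ or $\psi$ does not affect whether $\mathcal F_\lambda\phi$ vanishes identically. Since $\operatorname{tr}(u\log x)=\operatorname{tr}(u(x-1))$ on $N$, our definition is that of [LX] up to such a rescaling.

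For a space $V$ of automorphic forms, let $\mathfrak p(V)$ be the set of $\lambda$ such that $\mathcal F_\lambda$ is nonzero on $V$. Let $\mathfrak p^{\max}(V)$ be the set of its maximal elements in the dominance order.

Let $\tau_i$ be irreducible unitary cuspidal representations of $\mathrm{GL}_{a_i}(\mathbb A)$, let $\Delta(\tau_i,b_i)$ be the associated Speh representations [MW89], and let $n=\sum_{i=1}^r a_ib_i$. Write $\times$ for normalized parabolic induction. For $s\in\mathbb C^r$ put
$$\Pi_s=\Delta(\tau_1,b_1)|\cdot|^{s_1}\times\cdots\times\Delta(\tau_r,b_r)|\cdot|^{s_r},$$
$$\mu=[b_1^{a_1}\cdots b_r^{a_r}]^t=[a_1^{b_1}]+\cdots+[a_r^{b_r}].$$

**Theorem A.** *Let $s\in\mathbb C^r$ be arbitrary, and let $V$ be any realization of $\Pi_s$ as a space of automorphic forms. Then*
$$\mathfrak p(V)=\{\lambda:\lambda\le\mu\},\qquad\text{and so}\qquad \mathfrak p^{\max}(V)=\{\mu\}.$$

At zeros and poles of the Eisenstein series one may also attach automorphic forms to $\Pi_s$ by taking Laurent coefficients. Section 5 proves the same conclusion for those spaces, for every $s$, and also treats individual constituents.

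### Previous results

The top orbit was determined for cuspidal representations by Piatetski-Shapiro [PS] and Shalika [Sh]. Ginzburg [G] and Jiang–Liu [JL] treated Speh representations, and Cai [C] treated degenerate Eisenstein series.

Liu and Xu [LX, Theorem 1.2] proved $\mathfrak p^{\max}(\Pi_s)=\{\mu\}$ under restrictions on $\operatorname{Re}(s_i-s_j)$ [LX, Assumption 1.1]. The case $s=0$ is a conjecture of Jiang [J, Conjecture 4.1]. Their proof has two parts.

- For nonvanishing, they regroup the cuspidal support. They then use constant terms of Eisenstein series, poles and zero-free regions of Rankin–Selberg $L$-functions, and Theorem C of Gomez–Gourevitch–Sahi [GGS].
- For vanishing, they use the theorems of Mœglin–Waldspurger [MW87] and Varma [V], Bernstein's localization principle, and a combinatorial theorem of Cai.

Tsiokos [T] gave an independent approach through a general calculus of Fourier expansions and root exchanges. For two Speh factors, Zhang [Zh] and Ginzburg–Soudry [GS] study the Eisenstein series and its residues by computing automorphic Bernstein–Zelevinsky derivatives.

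### What is new

Fix a finite place $v$, with valuation ring $\mathcal O\subset F_v$ and a uniformizer $\varpi\in F$. Rescale $\psi$ so that $\mathcal O$ is the largest fractional ideal on which $\psi_v$ is trivial. For $m\ge1$ put $K_m=1+\varpi^mM_n(\mathcal O)$.

**Definition.** A *$\lambda$-vector* in a representation of $G(F_v)$ is a nonzero vector $\phi$ such that, for some $m\ge1$,
$$(1+\varpi^mX)\cdot\phi=\psi_v\big(\varpi^{-1}\operatorname{tr}(uX)\big)\,\phi\qquad\text{for all }X\in M_n(\mathcal O).$$

In other words, $K_m$ acts on $\phi$ by $\psi_\xi$, where
$$\xi=\varpi^{-m-1}u .$$
This is a character of $K_m/K_{m+1}$, so it is invariant under conjugation by $K_1$.

**Theorem B.** *Let $V$ be a space of automorphic forms on $G(\mathbb A)$ that is stable under right translation by $G(F_v)$. The following are equivalent:*

1. *$\lambda\in\mathfrak p(V)$;*
2. *$\operatorname{Hom}_{N(F_v)}(V,\psi_u)\ne0$;*
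3. *$V$ contains a $\lambda$-vector.*

To my knowledge, the local-to-global implication (3)$\Rightarrow$(1) is new. It makes Theorem A a question about the restriction of one unramified local component to $\mathrm{GL}_n(\mathcal O)$. That restriction does not depend on $s$, which is why no hypothesis on $s$ is needed.

We prove Theorem B from the definitions in §§2–3, and Theorem A in §4. None of the tools from [LX] listed above is assumed, and neither is the cuspidal or the Speh case. The only results quoted for the top orbit are the two standard facts in §4 that identify an unramified component of a Speh representation. The additional assertion about $\lambda<\mu$ also uses the Gale–Ryser theorem.

**Sources of the ideas.** Characters of congruence subgroups attached to nilpotent matrices go back to Howe [H1]. The argument of §3 is an elementary piece of the method of Rodier [Ro] and [MW87]. The model for Theorem B is Howe's equality of local and global rank [H2]; see also [KS]. In §2, Step 1 is a block form of the Piatetski-Shapiro–Shalika expansion. Step 2 is root exchange [GRS, §7.1]. It reproves a special case of [GGS, Theorem C] by sliding Jordan chains, as in the theory of good gradings [BG].

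## 2. A $\lambda$-vector has a nonzero $\lambda$-coefficient

**Proposition 1.** *Let $\phi$ be a continuous function on $G(F)\backslash G(\mathbb A)$ that is a $\lambda$-vector under right translation. Then $\mathcal F_\lambda\phi\not\equiv0$.*

We first record two formal identities. Let $\mathfrak r\subset M_n$ be a nilpotent associative algebra spanned by matrix units. If $\zeta\in M_n(F)$ satisfies $\operatorname{tr}(\zeta\mathfrak r^2)=0$, then $\psi_\zeta$ is a character of the group $1+\mathfrak r(\mathbb A)$. In that case put
$$\phi_{\mathfrak r,\zeta}(g)=\int_{[1+\mathfrak r]}\phi(xg)\,\psi_\zeta(x)^{-1}dx .$$

**(C) Conjugation.** Suppose that $\gamma\in G(F)$ normalizes $\mathfrak r$, and that $\operatorname{tr}(\gamma\zeta\gamma^{-1}X)=\operatorname{tr}(\zeta'X)$ for all $X\in\mathfrak r$. A change of variables gives
$$\phi_{\mathfrak r,\zeta'}(g)=\phi_{\mathfrak r,\zeta}(\gamma^{-1}g).$$

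**(E) Expansion.** Suppose that $\mathfrak r'=\mathfrak r\oplus\mathfrak y$, where $\mathfrak y$ is spanned by matrix units and
$$\mathfrak y^2=0,\qquad(\mathfrak r')^2\subset\mathfrak r,\qquad\operatorname{tr}\big(\zeta(\mathfrak r')^2\big)=0 .$$
Then $1+\mathfrak r'=(1+\mathfrak r)\rtimes(1+\mathfrak y)$. The function $Y\mapsto\phi_{\mathfrak r,\zeta}((1+Y)g)$ is continuous on the compact abelian group $\mathfrak y(F)\backslash\mathfrak y(\mathbb A)$. Its Fourier coefficients are the numbers
$$\phi_{\mathfrak r',\zeta+\eta}(g),\qquad\eta\in{}^t\mathfrak y(F),$$
where ${}^t\mathfrak y$ is the transpose of $\mathfrak y$. So this function is identically zero exactly when all these numbers vanish.

*Proof of Proposition 1.* Let $m$ and $\xi=\varpi^{-m-1}u$ be as in the definition of a $\lambda$-vector. It suffices to show that $\phi_{\mathfrak g_{\ge2},\xi}\not\equiv0$.

**Step 1: the chains aligned at their lower ends.** Let $W_i$ be the span of the $e_{j,i}$ as $j$ varies. For $1\le c\le\lambda_1$ put
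$$\mathfrak r_c=\bigoplus_{i>c}\operatorname{Hom}(W_{<i},W_i).$$
Here and below, maps between coordinate subspaces are extended by zero on the other basis vectors. Let $\Omega=\{g\in G(\mathbb A):g_v\in K_1\}$. We show by descending induction on $c$ that
$$\phi_{\mathfrak r_c,\xi}\text{ is not identically zero on }\Omega. \tag{1}$$

For $c=\lambda_1$ we have $\mathfrak r_c=0$, so the function is $\phi$ itself. Since $G(F)$ is dense in $G(F_v)$, we have $G(\mathbb A)=G(F)\Omega$. This gives (1).

Now let $c\ge2$, and suppose $\phi_{\mathfrak r_c,\xi}(g)\neq0$ with $g\in\Omega$. Apply (E) to
$$\mathfrak r_{c-1}=\mathfrak r_c\oplus\mathfrak y,\qquad\mathfrak y=\operatorname{Hom}(W_{<c},W_c).$$
Its hypotheses hold because a product of two elements of $\mathfrak r_{c-1}$ has image in $W_{>c}$ and raises the index $i$ by at least $2$. We obtain a rational $\eta\in\operatorname{Hom}(W_c,W_{<c})$ such that $\Phi=\phi_{\mathfrak r_{c-1},\xi+\eta}$ satisfies $\Phi(g)\ne0$.

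The $\lambda$-vector condition bounds $\eta$ at $v$. Indeed, for $y\in1+\varpi^m\mathfrak y(\mathcal O)$,
$$\psi_{\xi+\eta}(y)\,\Phi(g)=\Phi(yg)=\Phi(g\cdot g_v^{-1}yg_v)=\psi_\xi(y)\,\Phi(g),$$
where the last equality uses $g_v\in K_1$. Hence $\eta\in\varpi^{-m}M_n(\mathcal O)$. Therefore
$$\gamma=1+\varpi^{m+1}\,\eta\;{}^tu$$
lies in $G(F)\cap\Omega$.

The matrix ${}^tu\,u$ is the projection onto $W_{\ge2}$, and $c\ge2$, so $\gamma\xi=\xi+\eta$. Also $\gamma$ preserves $W_{<c}$ and is the identity on $W_{\ge c}$. Thus $\gamma$ normalizes $\mathfrak r_{c-1}$, and $\gamma^{-1}X=X$ for $X\in\mathfrak r_{c-1}$. It follows that
$$\operatorname{tr}(\gamma\xi\gamma^{-1}X)=\operatorname{tr}((\xi+\eta)X)\qquad(X\in\mathfrak r_{c-1}).$$
By (C), $\phi_{\mathfrak r_{c-1},\xi}(\gamma^{-1}g)=\Phi(g)\ne0$. Since $\gamma^{-1}g\in\Omega$, this proves (1).

**Step 2: centring the chains.** For $1\le c\le\lambda_1$, define the $c$-th grading of $F^n$ by giving $e_{j,i}$ the weight
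$$2i-1-\min(\lambda_j,c).$$
In each of these gradings $u$ has degree $-2$. Let $\mathfrak n_c$ be the span of the maps of degree at least $2$. Then $\mathfrak n_1=\mathfrak r_1$ and $\mathfrak n_{\lambda_1}=\mathfrak g_{\ge2}$. By Step 1, it remains to show for $c<\lambda_1$ that
$$\phi_{\mathfrak n_c,\xi}\not\equiv0\ \Longrightarrow\ \phi_{\mathfrak n_{c+1},\xi}\not\equiv0 .$$

Degrees now refer to the $c$-th grading. Let $L$ be the span of the long chains, those with $\lambda_j>c$, and let $S$ be the span of the others. Passing from $c$ to $c+1$ lowers the weights in $L$ by $1$ and leaves those in $S$ unchanged. Hence, with subscripts on $\operatorname{Hom}$ denoting degrees,
$$\mathfrak n':=\mathfrak n_c\oplus\operatorname{Hom}(L,S)_1=\mathfrak n_{c+1}\oplus\operatorname{Hom}(S,L)_2 .$$
Since $(\mathfrak n')^2$ lies in degrees at least $3$, (E) applies to both decompositions. The first gives a rational $\eta\in\operatorname{Hom}(S,L)_{-1}$ with $\phi_{\mathfrak n',\xi+\eta}\not\equiv0$.

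Put $w={}^tu$, and define the finite sum
$$x=-\sum_{i\ge0}w^{i+1}\eta\,u^i\ \in\operatorname{Hom}(S,L)_1 .$$
The matrix $uw$ fixes every basis vector except the top vectors $e_{j,\lambda_j}$. The top vectors in $L$ have weight at least $c+1$, while all weights in $S$ are at most $c-1$. So $uw$ is the identity on the image of each $w^i\eta u^i\in\operatorname{Hom}(S,L)_{-1}$. Consequently the sum for $xu-ux$ telescopes, and $xu-ux=\eta$.

Let $\gamma=1+\varpi^{m+1}x$. Since $x^2=xux=0$, we have $\gamma\xi\gamma^{-1}=\xi+\eta$. Conjugation by $\gamma$ changes an element of $\mathfrak n'$ by terms of degree at least $2$, so $\gamma$ normalizes $\mathfrak n'$. By (C), $\phi_{\mathfrak n',\xi}\not\equiv0$. By (E) for the second decomposition, $\phi_{\mathfrak n_{c+1},\xi}\not\equiv0$. ∎

## 3. Proof of Theorem B

The implication (3)$\Rightarrow$(1) is Proposition 1.

**(1)$\Rightarrow$(2).** Suppose $\mathcal F_\lambda\phi(g)\ne0$. After translating $\phi$ by $g_v$, we may assume $g_v=1$. Then $g$ commutes with $N(F_v)$. So $\phi'\mapsto\mathcal F_\lambda\phi'(g)$ is a nonzero element of $\operatorname{Hom}_{N(F_v)}(V,\psi_u)$.

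**(2)$\Rightarrow$(3).** Take $\ell\in\operatorname{Hom}_{N(F_v)}(V,\psi_u)$ and $\phi\in V$ with $\ell(\phi)=1$. Choose $k\ge2$ such that $K_{k-1}$ fixes $\phi$. Put $m=2k-1$, and let $t$ be the diagonal matrix $\varpi^{kh}$. The map $X\mapsto t^{-1}Xt$ multiplies $\mathfrak g_d$ by $\varpi^{-kd}$, and
$$tut^{-1}=\varpi^{-m-1}u=\xi .$$

Every $\kappa\in K_m$ can be written as $\kappa=xyz$, with $x,y,z\in K_m$ and
$$x\in N(F_v),\qquad y\in1+\mathfrak g_1,\qquad z\in1+\mathfrak g_{\le0}.$$
Indeed, Gaussian elimination gives $\kappa=\kappa_+z$ with $\kappa_+\in K_m\cap(1+\mathfrak g_{\ge1})$. Take $y-1$ to be the degree-one part of $\kappa_+$, and put $x=\kappa_+y^{-1}$.

Both $t^{-1}yt$ and $t^{-1}zt$ lie in $K_{k-1}$, so they fix $\phi$. Also $\psi_\xi(y)=\psi_\xi(z)=1$, because $y$ and $z$ have no component in $\mathfrak g_2$. Hence
$$\ell(t^{-1}\kappa t\,\phi)=\psi_u(t^{-1}xt)=\psi_\xi(x)=\psi_\xi(\kappa).$$
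The vector
$$\phi'=\int_{K_m}\psi_\xi(\kappa)^{-1}\,\kappa t\,\phi\;d\kappa$$
is a finite linear combination of translates of $\phi$, so it lies in $V$. It transforms under $K_m$ by $\psi_\xi$, and $\ell(t^{-1}\phi')=\operatorname{vol}(K_m)\ne0$. Thus $\phi'$ is a $\lambda$-vector. ∎

## 4. Proof of Theorem A

For a character $\chi$ of $F_v^\times$, write $\chi[d]$ for the character $\chi\circ\det$ of $\mathrm{GL}_d(F_v)$. For positive integers $\mathbf d=(d_1,\dots,d_l)$ with sum $n$, let $\mathbf d^t$ be the partition whose $j$-th part is $\#\{i:d_i\ge j\}$.

**Lemma 2.** *Let $\chi_1,\dots,\chi_l$ be unramified characters. Then $I=\chi_1[d_1]\times\cdots\times\chi_l[d_l]$ contains a $\lambda$-vector if and only if $\lambda\le\mathbf d^t$.*

*Proof.* Let $Q$ be the standard parabolic subgroup of type $\mathbf d$, with Lie algebra $\mathfrak q$. Put $K=\mathrm{GL}_n(\mathcal O)$ and $\mathbb F=\mathcal O/\varpi\mathcal O$. As a $K$-module, $I$ is the space of locally constant functions on $(Q\cap K)\backslash K$.

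For $g\in K$, the double coset $(Q\cap K)gK_m$ supports a nonzero $(K_m,\psi_\xi)$-eigenfunction exactly when $\psi_\xi$ is trivial on
$$K_m\cap g^{-1}Qg=1+\varpi^m g^{-1}\mathfrak q(\mathcal O)g .$$
This says that $gug^{-1}\bmod\varpi$ is orthogonal to $\mathfrak q(\mathbb F)$ under the trace form, that is, strictly block upper triangular. So $I$ contains a $\lambda$-vector if and only if there is a flag
$$0=D_0\subset\cdots\subset D_l=\mathbb F^n,\qquad\dim D_i/D_{i-1}=d_i,\qquad uD_i\subset D_{i-1}. \tag{2}$$

Suppose such a flag exists. Let $U\subset\mathbb F^n$ be the span of the first $j$ chains, and put $U_i=U\cap D_i$. The map $u:U_i\to U_{i-1}$ has kernel of dimension at most $j$, and $U_i/U_{i-1}$ embeds in $D_i/D_{i-1}$. Hence $\dim U_i/U_{i-1}\le\min(j,d_i)$. Summing over $i$ gives
$$\lambda_1+\cdots+\lambda_j\le\sum_i\min(j,d_i)=\mathbf d^t_1+\cdots+\mathbf d^t_j .$$
Thus $\lambda\le\mathbf d^t$.

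Conversely, if $\lambda\le\mathbf d^t$, there is a matrix of zeros and ones with row sums $\lambda_j$ and column sums $d_i$. For $\lambda=\mathbf d^t$, put a $1$ in position $(j,i)$ exactly when $j\le d_i$. For general $\lambda\le\mathbf d^t$, the existence of such a matrix is the Gale–Ryser theorem [Ry]. Write $e_{j,1},e_{j,2},\dots$ from left to right in place of the ones in row $j$. Let $D_i$ be the span of the vectors in the first $i$ columns. This flag satisfies (2). ∎

We now recall the standard description of an unramified component of a Speh representation. The *segment* of $\chi[d]$ is
$$\{\chi|\cdot|^{(1-d)/2},\ \chi|\cdot|^{(3-d)/2},\ \dots,\ \chi|\cdot|^{(d-1)/2}\}.$$
Two segments are *linked* if their union is a segment and neither contains the other. We use two classical facts.

- **(Z)** [Ze, Theorem 4.2]. The representation $\chi_1[d_1]\times\cdots\times\chi_l[d_l]$ is irreducible if and only if no two of its segments are linked.
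- **(JS)** [JS, Corollary 2.5]. If $\tau$ is unitary cuspidal and $\tau_v$ is unramified, with Satake characters $\chi_1,\dots,\chi_a$, then $|\chi_j|=|\cdot|^{\sigma_j}$ with $|\sigma_j|<1/2$.

Suppose that $\tau_v$ and $\Delta(\tau,b)_v$ are unramified. By (JS), no ratio $\chi_j/\chi_{j'}$ is a nonzero integer power of $|\cdot|$. So $\chi_1[b]\times\cdots\times\chi_a[b]$ is irreducible by (Z). It is unramified and has the same Satake parameter as $\Delta(\tau,b)_v$. Therefore
$$\Delta(\tau,b)_v\cong\chi_1[b]\times\cdots\times\chi_a[b].$$

*Proof of Theorem A.* Choose $v$ at which all $\tau_i$ and all $\Delta(\tau_i,b_i)$ are unramified. Let $\chi_{ij}$ be the Satake characters of $\tau_{i,v}$. Induction in stages gives
$$\Pi_{s,v}\cong\mathop{\times}_{i=1}^{r}\ \mathop{\times}_{j=1}^{a_i}\ \big(\chi_{ij}|\cdot|^{s_i}\big)[b_i]. \tag{3}$$
The block size $b_i$ occurs $a_i$ times, so here $\mathbf d^t=\mu$.

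As a $G(F_v)$-module, $V\cong\Pi_s$ is a nonzero direct sum of copies of $\Pi_{s,v}$. Theorem B and Lemma 2 now give
$$\lambda\in\mathfrak p(V)\iff\Pi_{s,v}\text{ contains a }\lambda\text{-vector}\iff\lambda\le\mu .\qquad∎$$

## 5. Laurent coefficients and constituents

In [LX], $\Pi_s$ and its constituents are regarded as automorphic through the meromorphic continuation of Eisenstein series and their residues. We show what the argument gives under each of these conventions.

### Laurent coefficients

Fix $\nu=(r-1,\dots,1,0)$. Extend $f\in\Pi_s$ to a flat section, that is, one whose restriction to the maximal compact subgroup is independent of the parameter. Let $E(f,z)$ be its Eisenstein series at the parameter $s+z\nu$.

By the standard theory [MW95, BL], $E(f,z)$ converges for $\operatorname{Re}z\gg0$ and is meromorphic in $z$, and its Laurent coefficients are automorphic forms. It is not identically zero when $f\ne0$. Indeed, for generic $z$ its constant term along the inducing parabolic is the section itself plus terms with other central exponents.

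Let $\mathcal E_s$ be the span of all Laurent coefficients at $z=0$ of all the $E(f,z)$. Let $\mathcal E_s^0\subset\mathcal E_s$ be the span of the first nonzero coefficient of each $E(f,z)$, for $f\neq0$. When the Eisenstein map is holomorphic and injective at $s$, the space $\mathcal E_s^0$ is the usual realization of $\Pi_s$.

**Corollary 3.** *For every $s\in\mathbb C^r$ and every space $V$ with $\mathcal E_s^0\subset V\subset\mathcal E_s$, we have $\mathfrak p(V)=\{\lambda:\lambda\le\mu\}$.*

*Proof.* Take $v$ as in (3). The map sending $f$ to the coefficient of a fixed power of $z$ in $E(f,z)$ commutes with $K=\mathrm{GL}_n(\mathcal O)$.

If $\lambda\le\mu$, choose a $\lambda$-vector $f\in\Pi_s$ by Lemma 2. The first nonzero coefficient of $E(f,z)$ is then a $\lambda$-vector in $\mathcal E_s^0$. By Proposition 1, $\lambda\in\mathfrak p(V)$.

Conversely, let $\lambda\in\mathfrak p(V)$. A $G(F_v)$-translate of a flat section is a finite combination of flat sections with coefficients entire in $z$. So $\mathcal E_s$ is $G(F_v)$-stable, and it contains a $\lambda$-vector by Theorem B. As a $K$-module, $\mathcal E_s$ is a quotient of a direct sum of copies of $\Pi_{s,v}$. Smooth representations of $K$ are semisimple, so $\Pi_{s,v}$ also contains a $\lambda$-vector. By Lemma 2, $\lambda\le\mu$. ∎

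### Constituents

**Corollary 4.** *Let $\pi$ be an irreducible space of automorphic forms on $G(\mathbb A)$. Then $\mathfrak p^{\max}(\pi)$ consists of a single partition $\mu(\pi)$.*

*Suppose moreover that $\pi$ is a constituent of $\Pi_s$. Let $v$ be any place as in (3) at which $\pi$ is unramified. Then $\mu(\pi)\le\mu$, with equality if and only if $\Pi_{s,v}$ is irreducible.*

*Proof.* At a place where $\pi$ is unramified, divide the Satake characters of $\pi_v$ into segments in any way. As long as two segments are linked, replace them by their union and their intersection, discarding the latter if it is empty. Each replacement increases the sum of the squares of the lengths, so the process stops.

By (Z), the final segments give an irreducible unramified representation $\chi_1[d_1]\times\cdots\times\chi_l[d_l]$, which must be $\pi_v$. Theorem B and Lemma 2 give $\mathfrak p(\pi)=\{\lambda:\lambda\le\mathbf d^t\}$. So $\mu(\pi)=\mathbf d^t$.

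Now let $\pi$ be a constituent of $\Pi_s$. A $\lambda$-vector in $\pi_v$ lifts to one in $\Pi_{s,v}$, so $\mu(\pi)\le\mu$. Start the process above from the segments of (3). The multiset of lengths stays the same exactly when no replacement occurs. By (Z), this happens exactly when $\Pi_{s,v}$ is irreducible. ∎

The irreducibility condition is not automatic under [LX, Assumption 1.1]. Take $n=3$, $\tau_1=\tau_2=1$, $(b_1,b_2)=(2,1)$ and $s=(\tfrac12,-1)$. This $s$ satisfies that assumption, and $\mu=[2,1]$. But $\Pi_s$ has the trivial representation as a quotient, and the top partition of the constant functions is $[1^3]$. So the theorem of [LX] must be read as a statement about $\Pi_s$ as a whole, as in Theorem A and Corollary 3. Corollary 4 says exactly when it also holds for an irreducible constituent.
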